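# Stochastic economic MPC without terminal conditions: global stability and sharp rates in the horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schießl, Selder, Ou, Baumann, Faulwasser and Grüne proved that stochastic economic MPC without terminal conditions is locally practically asymptotically stable. We strengthen this theorem under fewer hypotheses. For each of the five distances they consider, and with arbitrary initial laws admitted, local hypotheses imply *global* practical stability with a single horizon. We improve the rates at which the performance loss and the stability radius decay with the horizon, and show that the new polynomial rates are optimal. For semiconcave problems both decay exponentially. This covers their nonlinear numerical example, whose dissipativity they left unproved.

## 1. Setting

We use the model of [1]. The state, control and noise spaces are separable Banach spaces, and the control set $\mathbb U$ is Borel. The dynamics $f$ and the cost $g$ are Borel, and $g$ is bounded below. The noise $(W_j)$ is i.i.d. For a filtration $(\mathcal F_j)$, the variable $W_j$ is $\mathcal F_{j+1}$-measurable and independent of $\mathcal F_j$.

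Let $\mathcal R_j$ be the set of $\mathcal F_j$-measurable states, modulo null sets. An admissible control at $X\in\mathcal R_j$ has the form $U=\kappa(X)$ with $\kappa$ measurable and $\mathbb U$-valued. It has cost $\ell(X,U)=\mathbb E g(X,U)$ and successor $X^+=f(X,U,W_j)$.

Put $v_0=0$ and
$$v_n(x)=\min_{u\in\mathbb U}\{g(x,u)+\mathbb E v_{n-1}(f(x,u,W_0))\}.$$
As in [1], we assume that the minimum is attained by a (universally) measurable selection $\mu_n$. The optimal value $V_n(X)=\mathbb E v_n(X)$ satisfies
$$V_n(X)\le \ell(X,U)+V_{n-1}(X^+),\quad\text{with equality for }U=\mu_n(X).\tag{1}$$
The MPC closed loop with horizon $N$, started at any time $j$ from $X_0\in\mathcal R_j$, and its cost are
$$X_{k+1}=f(X_k,\mu_N(X_k),W_{j+k}),\qquad J_K=\sum_{k<K}\ell(X_k,\mu_N(X_k)).$$

Fix a stationary process $X^s_j\in\mathcal R_j$ with $X^s_{j+1}=f(X^s_j,\kappa^s(X^s_j),W_j)$, constant law $\pi$ and finite stage cost $\rho$. Fix a pseudometric $d$ on random variables, possibly taking the value $\infty$. For $X\in\mathcal R_j$ write $d(X)=d(X,X^s_j)$. The time index will be clear from the context.

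We use the following hypotheses.

**(D) Strict dissipativity.** There are $\alpha\in\mathcal K_\infty$ and functions $\lambda_j:\mathcal R_j\to\mathbb R\cup\{\infty\}$, uniformly bounded below and finite at $X_j^s$, such that for all $j$, $X$ and admissible $U$,
$$\lambda_{j+1}(X^+)+\alpha(d(X))\le\lambda_j(X)+\ell(X,U)-\rho .$$

For $X\in\mathcal R_j$ set
$$L_n(X)=V_n(X)+\lambda_j(X)-V_n(X^s_j)-\lambda_j(X^s_j).$$

**(C) Continuity of the sum $V_n+\lambda_j$ at $X^s$.** There are $r_0>0$, $\omega\in\mathcal K_\infty$ and a nonincreasing sequence $\sigma_n\to0$ in $[0,\infty]$ such that, at all times,
$$|L_n(X)|\le\omega(d(X))+\sigma_n\qquad\text{if }d(X)\le r_0 .$$

**(N) Normalization.** The value $\lambda_j(X_j^s)$ does not depend on $j$.

## 2. Previous work and new results

### 2.1 Previous work

To my knowledge, the strongest result in this generality is that of [1], which extends [2]. Its hypotheses are:

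- (D) and (N) (Assumptions 5.1 and 5.8);
- bounded storage and cheap reachability on a ball (5.2);
- approximate continuity of $V_n$ (5.3);
- continuity of the storage function and of the rotated value functions (5.10(i) and (ii)).

Theorem 5.15 of [1] gives local practical asymptotic stability. If 5.2 and 5.10 hold on every ball, Corollary 5.16 gives semi-global practical stability, with a horizon that depends on the ball. Theorems 6.6 and 6.10 bound the performance under a further assumption, continuity of the infinite-horizon value (6.3). The later paper [3] treats linear systems with terminal ingredients.

The deterministic theory is due to Grüne [4] and Grüne and Stieler [5]. Exponential estimates in the horizon are known for deterministic problems under controllability or stabilizability conditions [5, 6], and for stochastic linear-quadratic problems [7]. Rolling-horizon results for Markov decision processes use ergodicity assumptions [8], or strong Feller and minorization assumptions [9]. We assume no such property of the noise.

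**The assumptions of [1] imply (C).** Assumption 5.3 bounds $|V_n(X)-V_n(X_j^s)|$ near $X^s$ by $\gamma_V(n,d(X))$, where
$$e_i:=\sup\{\gamma_V(n,r):n\ge i,\ r\le1/i\}\to0.$$
Thus $\gamma_V(n,r)\le e_n+e_{\lfloor1/r\rfloor}$, with $e_\infty=0$. Near $r=0$, the last term is dominated by a $\mathcal K_\infty$ function. Adding 5.10(i) gives (C).

### 2.2 Results

Put $\psi=\alpha\circ\omega^{-1}$ and $s_i=2^{-i}\omega(r_0)$. For large $N$, let $h$ be the largest integer $h\ge0$ such that
$$s_h\ge\sigma_{\lfloor N/2\rfloor}\qquad\text{and}\qquad\sum_{i=1}^h\Big(1+\frac{6s_i}{\psi(s_i)}\Big)\le\frac N4 .\tag{2}$$
Define
$$\nu_N=s_h,\qquad\varepsilon_N=\alpha^{-1}\big(\psi^{-1}(8\nu_N)+7\nu_N\big).$$
Every fixed $h$ satisfies (2) for large $N$, so $\nu_N\to0$ and $\varepsilon_N\to0$.

**Theorem 1 (any pseudometric).** Assume (D), (C) and (N). There are $N_0$ and $\beta\in\mathcal{KL}$, with $\beta$ depending only on $\alpha$ and $\omega$, such that for $N\ge N_0$ and $d(X_0)\le r_0$:

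- (a) $d(X_k)\le\max\{\beta(d(X_0),k),\varepsilon_N\}$ for all $k$;
- (b) $\limsup_{K\to\infty}J_K/K\le\rho+4\nu_N$;
- (c) $J_K+V_{N-1}(X_K)\le V_{K+N-1}(X_0)+8K\nu_N$ for all $K$.

Suppose also that $\alpha(r)\ge c_1r^a$ and $\omega(r)\le c_2r^b$ on $[0,r_0]$, with $c_1,c_2>0$ and $0<b\le a$. Then, for some $C$ and $\theta\in(0,1)$,
$$\nu_N\le2\sigma_{\lfloor N/2\rfloor}+\begin{cases}CN^{-b/(a-b)},&b<a,\\ C\theta^N,&b=a,\end{cases}\qquad\varepsilon_N\le C\nu_N^{\,b/a^2}.\tag{3}$$
If $b=a$, then also $\beta(r,k)\le C\theta^kr$ for $r\le r_0$.

Assumptions 5.2, 5.10(ii) and 6.3 of [1] are therefore not needed. Part (c) is a transient optimality estimate. Any admissible competitor with cost $J'_K$ and final state $X'_K$ satisfies
$$J_K\le J_K'+8K\nu_N+V_{N-1}(X_K')-V_{N-1}(X_K).$$

For comparison, suppose $\alpha$ has order $r^a$ and the three continuity moduli of [1] have order $r^b$, so that $\sigma_n=0$. The middle column below evaluates the quantities $\nu(N)$ and $\alpha^{-1}(\delta(N))$ of [1].

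| Quantity | Bound from [1] | Theorem 1 |
|---|---|---|
| Average loss, $b<a$ | $N^{-b/a}$ | $N^{-b/(a-b)}$ |
| Radius, $b<a$ | $N^{-b^2/a^3}$ | $N^{-b^2/(a^2(a-b))}$ |
| Loss and radius, $b=a$ | $N^{-1}$ and $N^{-1/a}$ | exponential |

The main result concerns the five distances of [1, Definition 4.4].

- The *unbounded* ones, for $1\le p<\infty$, are the $L^p$ distance, the Wasserstein distance of order $p$, and the moment distance $\big|\|X\|_{L^p}-\|Y\|_{L^p}\big|$. For these we assume that $\pi$ has a finite $p$-th moment.
- The *bounded* ones are the Ky Fan distance $d_{KF}(X,Y)=\inf\{\eta>0:\mathbb P(\|X-Y\|>\eta)\le\eta\}$ and its infimum over couplings, the Lévy–Prokhorov distance.

We also require that the probability space supports arbitrary initial laws.

**(R)** The $\sigma$-algebra $\mathcal F_0$ carries a uniform random variable independent of $X_0^s$.

**Theorem 2 (global stability).** Let $d$ be one of these five distances, and assume (D), (C) and (R). There are $N_1$, $C$ and $\theta\in(0,1)$ such that for all $N\ge N_1$ and **every** $X_0$ with $r=d(X_0)<\infty$,
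$$d(X_k)\le\max\big\{C\theta^kr,\ \beta(\min\{r,r_0\},k/2),\ \varepsilon_N\big\}\quad\text{for all }k,$$
and $\limsup_K J_K/K\le\rho+4\nu_N$.

Here (N) is not assumed, and (C) is needed on only one ball, however small. Condition (R) cannot simply be omitted. On a one-point probability space, the system $x^+=x^3$ with $g=x^2$ and $\lambda=0$ satisfies (D), (C) and (N), but it diverges from $x=2$.

**Theorem 3 (the polynomial rates are optimal).** Let $a\ge1$ and $0<b<a$, and let $d$ be the $L^a$ distance. There is a scalar problem with continuous $f$, lower semicontinuous $g$ and compact $\mathbb U$ that satisfies all assumptions of [1], with $\alpha(r)=2^{-a-1}r^a$ and all continuity moduli $O(r^b)$ as $r\to0$. For every large $N$, its closed loop from a suitable initial state satisfies
$$J_K/K=\rho+N^{-b/(a-b)}\quad\text{for all }K\ge1,\qquad\limsup_k d(X_k)\ge N^{-b^2/(a^2(a-b))}.$$
These initial states tend to $X^s$ as $N\to\infty$.

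A one-sided second-order bound excludes such examples.

**Theorem 4 (exponential rates).** Let $d$ be the $L^2$ distance. Assume (D) and (N), with $\alpha(r)\ge cr^2$ on $[0,r_0]$ for some $c,r_0>0$. Suppose there is $A>0$ such that every $F=V_n+\lambda_j$ is finite on the ball $\{d\le r_0\}$ and satisfies
$$F(X+H)+F(X-H)-2F(X)\le A\|H\|_{L^2}^2\tag{S}$$
whenever $X\pm H$ lie in that ball. Then (C) holds with $\omega(r)=Ar^2$ and exponentially decaying $\sigma_n$.

If also (R) holds and $\pi$ has a finite second moment, there are $C$ and $\theta\in(0,1)$ such that, for all large $N$ and all $X_0\in L^2$,
$$\|X_k-X^s_{j+k}\|_{L^2}\le C\theta^k\|X_0-X_j^s\|_{L^2}+C\theta^N,\qquad\limsup_K\frac{J_K}K\le\rho+C\theta^N .\tag{4}$$

**Theorem 5 (the example of [1]).** Let $f(x,u,w)=(u-x)^2+w$ and $g(x,u)=x^2+\gamma u^2$ on $\mathbb R$, with $\gamma>0$ and bounded nonnegative noise. There is a bounded stationary process at which the problem is strictly $L^2$ dissipative. Under (R), estimate (4) holds.

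In [1, Section 7], this problem is studied numerically for $\gamma=25$ and two-point noise. The authors state that they cannot guarantee its dissipativity.

**Origin of the methods.** Using a value function plus a storage function as a Lyapunov function goes back to [10, 11]. Comparing horizons at a point near the turnpike is the idea of [4]. Repeating the turnpike estimate on shrinking scales is in the spirit of [6]. Theorem 2 uses the linearity of the closed loop in the initial law: a small ball of random variables contains states that are far away with small probability.

## 3. Proof of Theorem 1

By (N), we may assume $\lambda_j(X_j^s)=0$. Choose $\Lambda\ge0$ with $\lambda_j\ge-\Lambda$ for all $j$. The value $V_n(X^s):=V_n(X_j^s)$ does not depend on $j$, and (1) gives
$$\delta_n:=\rho+V_{n-1}(X^s)-V_n(X^s)\ge0.$$
Take $U=\mu_n(X)$ in (D) and add $V_{n-1}(X^+)$ to both sides. This gives
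$$L_{n-1}(X^+)+\alpha(d(X))+\delta_n\le L_n(X).\tag{5}$$
Since $L_0\ge-\Lambda$, it follows that $L_n\ge-\Lambda$ for all $n$. Whenever the terms are finite, write
$$D_n(X):=V_n(X)-V_{n-1}(X)-\rho=L_n(X)-L_{n-1}(X)-\delta_n .\tag{6}$$

The *$n$-optimal trajectory* $(Y_k)$ from $Y_0=X$ uses the control $\mu_{n-k}(Y_k)$ at step $k$. Put $y_k=L_{n-k}(Y_k)$. By (5),
$$y_{k+1}\le y_k-\alpha(d(Y_k))-\delta_{n-k}.\tag{7}$$

Write $\nu=\nu_N$. Choose $N_0$ so that for all $N\ge N_0$ the number $\nu$ is defined and
$$\lfloor N/2\rfloor-1\ge\frac N4+\frac{2s_0+\Lambda}{\alpha(r_0)}+2,\qquad\bar z:=\psi^{-1}(8\nu)+4\nu\le s_0 .\tag{8}$$

**Lemma 6.** If $N\ge N_0$, $n\ge N-1$ and $L_n(X)\le2s_0$, then
$$L_n(X)\ge\alpha(d(X))-2\nu,\qquad D_{n+1}(X)\le4\nu,\qquad D_n(X)\ge-4\nu .$$

*Proof.* Consider the $n$-optimal trajectory at the indices $0\le k\le\lfloor N/2\rfloor-2$. For these indices $n-k-1\ge\lfloor N/2\rfloor$, so $\sigma_l\le\nu$ for all $l\ge n-k-1$.

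By (7), at most $(2s_0+\Lambda)/\alpha(r_0)$ indices have $d(Y_k)>r_0$.

For $1\le i\le h$, let $I_i$ be the set of indices with $s_i<\omega(d(Y_k))\le2s_i$. For $k\in I_i$, hypothesis (C) gives $|y_k|\le3s_i$, and (7) gives $y_k-y_{k+1}\ge\psi(s_i)$. The sequence $(y_k)$ is nonincreasing, so comparing the first and last elements of $I_i$ gives
$$(\#I_i-1)\psi(s_i)\le6s_i.$$
By (2), the sets $I_i$ contain at most $N/4$ indices in total.

By (8), there remain two indices $k<k'$ at which $\omega(d(\cdot))\le\nu$. Hence (C) gives
$$|y_{k'}|\le2\nu,\qquad|L_l(Y_k)|\le2\nu\quad\text{for all }l\ge n-k-1.$$
Since $k'\ge1$, inequality (7) yields $y_0\ge\alpha(d(X))+y_{k'}$. This is the first claim.

Use the first $k$ controls of $(Y_i)$ in the problem with horizon $n+1$, and continue optimally. By (1) and (6),
$$D_{n+1}(X)\le D_{n+1-k}(Y_k)\le4\nu.$$
Doing the same with horizon $n-1$, and then using (7), gives
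$$-D_n(X)\le-D_{n-k}(Y_k)=L_{n-k-1}(Y_k)-y_k+\delta_{n-k}\le L_{n-k-1}(Y_k)-y_{k'}\le4\nu .\qquad\square$$

**Part (a).** Along the closed loop put $z_k=\max\{L_{N-1}(X_k)-\nu,0\}$. By (C), $z_0\le\omega(d(X_0))\le s_0$.

Suppose $z_k\le s_0$. Then $\alpha(d(X_k))\ge\psi(z_k)$. This follows from (C) if $d(X_k)\le r_0$, and from $\alpha(r_0)=\psi(s_0)$ otherwise. Lemma 6 applies to $X_k$ with $n=N-1$. Together with (5) and (6), it gives
$$L_{N-1}(X_{k+1})\le L_{N-1}(X_k)+D_N(X_k)-\alpha(d(X_k))\le L_{N-1}(X_k)+4\nu-\psi(z_k).$$

Define $\phi(s)=\max_{0\le t\le s}(t-\psi(t)/2)$. This function is continuous and nondecreasing, and $0\le\phi(s)<s$ for $s>0$. Its iterates $\phi^k$ therefore decrease to zero. Distinguishing $\psi(z_k)\ge8\nu$ from $\psi(z_k)<8\nu$, we get $z_{k+1}\le\max\{\phi(z_k),\bar z\}\le s_0$. By induction,
$$z_k\le\max\{\phi^k(\omega(d(X_0))),\bar z\}\qquad\text{for all }k.$$
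Lemma 6 gives $\alpha(d(X_k))\le z_k+3\nu$. Since $\bar z\ge3\nu$,
$$\alpha(d(X_k))\le\max\{2\phi^k(\omega(d(X_0))),\ \bar z+3\nu\}.$$
This proves (a) with $\beta(r,k)=\alpha^{-1}(2\phi^k(\omega(r)))+2^{-k}r$, interpolated linearly in $k$.

**Parts (b) and (c).** By (1) and Lemma 6,
$$J_K+V_{N-1}(X_K)=V_{N-1}(X_0)+K\rho+\sum_{k<K}D_N(X_k)\le V_{N-1}(X_0)+K(\rho+4\nu).$$
Since $V_{N-1}\ge(N-1)\inf g$, this proves (b). By (C), Lemma 6 applies to $X_0$ for every $n\ge N$. Hence $V_{K+N-1}(X_0)\ge V_{N-1}(X_0)+K(\rho-4\nu)$, which gives (c).

**Rates.** The power bounds give $\psi(s)\ge cs^{a/b}$ on $[0,s_0]$ for some $c\in(0,1]$. By maximality of $h$, either $\nu_N<2\sigma_{\lfloor N/2\rfloor}$, or the sum in (2) taken up to $h+1$ exceeds $N/4$. That sum is $O(\nu_N^{1-a/b})$ if $b<a$, and $O(h+1)$ if $b=a$. This proves the bound on $\nu_N$ in (3).

The bound on $\varepsilon_N$ follows because $\psi^{-1}(s)=O(s^{b/a})$ and $\alpha^{-1}(s)=O(s^{1/a})$ on bounded intervals. If $b=a$, then $\phi(s)\le(1-c/2)s$ on $[0,s_0]$, which gives the bound on $\beta$. $\square$

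## 4. Proof of Theorem 2

Let $\mathcal P$ be the set of laws of pairs of states $(x,y)$ with second marginal $\pi$. Let $\Delta\in\mathcal P$ be the law of $(X_0^s,X_0^s)$. Both $d(X)$ and $V_n(X)$ depend only on the law $\Gamma$ of $(X,X_j^s)$, so we write $d(\Gamma)$ and $V_n(\Gamma)$.

The uniform variable $\xi$ from (R) is independent of every $X_j^s$. For each $\Gamma\in\mathcal P$, disintegration and randomization [12] provide a Borel map $G$ with $(G(X_j^s,\xi),X_j^s)\sim\Gamma$. So every $\Gamma\in\mathcal P$ occurs at every time.

**Step 1: we may assume (N).** Applying (D) to $X^s_j$ shows that $\lambda_j(X_j^s)$ decreases to a finite limit. Define
$$\bar\lambda(\Gamma)=\liminf_{j\to\infty}\ \inf\{\lambda_j(X):X\in\mathcal R_j,\ (X,X_j^s)\sim\Gamma\}.$$
This function is bounded below, and $\bar\lambda(\Delta)=\lim_j\lambda_j(X_j^s)$.

For a fixed feedback $\kappa$, the cost and the law of $(X^+,X^s_{j+1})$ depend only on $\Gamma$. Taking the infimum and then the lower limit in (D) and (C) shows that both hold for $\bar\lambda$, with the same $\alpha,\omega,\sigma_n,r_0$. Since $\bar\lambda$ satisfies (N), Theorem 1 applies.

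**Step 2: two facts about mixtures.** Put $m(\Gamma)=\int(1+\|x\|^p)\,d\Gamma$ for the unbounded distances and $m\equiv1$ for the bounded ones. Let $m_s=m(\Delta)$. For the unbounded distances, Minkowski's inequality gives
$$\big|(m(\Gamma)-1)^{1/p}-(m_s-1)^{1/p}\big|\le d(\Gamma)\le\|x-y\|_{L^p(\Gamma)}\le2(m_s\,m(\Gamma))^{1/p}.\tag{9}$$
Write $\Gamma^t=t\Gamma+(1-t)\Delta$.

*(M1) There is $\tau\in(0,1]$ such that $d(\Gamma^t)\le r_0$ whenever $t\,m(\Gamma)\le\tau$.*

For the bounded distances, $d(\Gamma^t)\le t$. For the unbounded ones, $d(\Gamma^t)\le t^{1/p}\|x-y\|_{L^p(\Gamma)}$, and (9) applies.

*(M2) For each $t\in(0,1]$ there is $\eta>0$ with the following property. If $m(\Gamma)<\infty$, $d(\Gamma')\le\eta$ and $d(t\Gamma+(1-t)\Gamma')\le\eta$, then $d(\Gamma)\le r_0$.*

For the $L^p$ and Ky Fan distances, the definitions give $d(\Gamma)\le\eta/t$. For the moment distance, the claim follows from the identity
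$$t\,(m(\Gamma)-m_s)=\big(m(t\Gamma+(1-t)\Gamma')-m_s\big)-(1-t)\big(m(\Gamma')-m_s\big).\tag{10}$$

For the Wasserstein distance $\mathsf W_p$, let $\zeta,\zeta'$ be the first marginals of $\Gamma,\Gamma'$. Leaving the common mass $t\zeta$ in place gives
$$\mathsf W_p(\pi,\zeta)\le\eta+\mathsf W_p(t\zeta+(1-t)\zeta',\zeta)\le\eta+(1-t)^{1/p}\big(\eta+\mathsf W_p(\pi,\zeta)\big).$$
The left side is finite, so it is at most $2\eta/(1-(1-t)^{1/p})$.

Finally, $d_{KF}(X,Y)^2\le\mathbb E\min\{1,\|X-Y\|\}\le2d_{KF}(X,Y)$. The Lévy–Prokhorov distance therefore satisfies $d^2\le\mathsf W\le2d$, where $\mathsf W$ is the order-one Wasserstein distance for the metric $\min\{1,\|x-y\|\}$. Applying the preceding argument to $\mathsf W$ gives $d(\Gamma)^2\le4\eta/t$. This proves (M2).

**Step 3: geometric drift.** From now on, $C$ denotes constants independent of $\Gamma$, $k$ and $N$. Let $Q$ be the transition kernel of the pair $(X_k,X^s_{j+k})$ under $\mu_N$. By Theorem 1, for $N\ge N_0$,
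$$d(\Gamma)\le r_0\quad\Longrightarrow\quad d(\Gamma Q^k)\le\max\{\beta(r_0,k),\varepsilon_N\}.\tag{11}$$
This upper bound is uniformly bounded and tends to zero as $k,N\to\infty$. By linearity,
$$\Gamma^tQ^k=t\,\Gamma Q^k+(1-t)\,\Delta Q^k.\tag{12}$$

Let $m(\Gamma)<\infty$ and take $t=\tau/m(\Gamma)$. By (M1), estimate (11) applies to both $\Gamma^t$ and $\Delta$. By (10) and (12),
$$\frac{\tau}{m(\Gamma)}\big(m(\Gamma Q^k)-m_s\big)\le|m(\Gamma^tQ^k)-m_s|+|m(\Delta Q^k)-m_s|.$$
By (9) and (11), the right side is always at most $C$. There are also integers $T_1\ge1$ and $N_1\ge N_0$, independent of $\Gamma$, such that it is at most $\tau/2$ for $k=T_1$ and $N\ge N_1$. Thus
$$m(\Gamma Q^k)\le Cm(\Gamma),\qquad m(\Gamma Q^{T_1})\le m_s+\tfrac12m(\Gamma).$$
Iterating gives
$$m(\Gamma Q^{iT_1})\le2m_s+2^{-i}m(\Gamma),\qquad m(\Gamma Q^k)\le C\big(1+2^{-k/T_1}m(\Gamma)\big).\tag{13}$$

**Step 4: entry into the ball.** Now fix $t=\tau/(2m_s+1)$ and take $\eta$ from (M2). Choose an integer $T_2$ with $\beta(r_0,T_2)\le\eta$, and enlarge $N_1$ so that $\varepsilon_N\le\eta$ for $N\ge N_1$.

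If $m(\Gamma)\le2m_s+1$, then (M1), (11), (12) and (M2) give $d(\Gamma Q^{T_2})\le r_0$. Combining this with (13), every $\Gamma$ with $m(\Gamma)<\infty$ satisfies
$$d(\Gamma Q^{k_*})\le r_0,\qquad k_*=T_1\lceil\log_2m(\Gamma)\rceil+T_2.$$

**Step 5: conclusion.** Let $\Gamma$ be the initial law and $r=d(\Gamma)<\infty$, so that $m(\Gamma)<\infty$. If $r\le r_0$, Theorem 1 gives the result. Assume $r>r_0$.

For $k\ge2k_*$, apply Theorem 1 from time $k_*$ and use $k-k_*\ge k/2$.

For $k<2k_*$ and a bounded distance, we have $k<2T_2$. Hence $d(X_k)\le1\le C2^{-k}r$.

For $k<2k_*$ and an unbounded distance, we have $2^{k/(2T_1)}\le Cm(\Gamma)$. Then (13) gives $m(\Gamma Q^k)\le C2^{-k/(2T_1)}m(\Gamma)$. By (9) and $r>r_0$, we have $m(\Gamma)\le Cr^p$. A second use of (9) gives $d(X_k)\le C2^{-k/(2pT_1)}r$.

It remains to bound the average cost. By (C) and (M1), $V_N(\Gamma^t)<\infty$ for small $t>0$. Since $V_N$ is affine in the law and bounded below, it is finite at every law with finite $m$. By (1) and (13), the first $k_*$ stage costs are therefore finite. Theorem 1(b), applied from time $k_*$, finishes the proof. $\square$

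## 5. Proof of Theorem 3

For each horizon we build a reward that is kept only if it is collected in the last predicted step. MPC then pays to postpone it forever.

**Construction.** Let $f(x,u,w)=u$ on $\mathbb R$, with $X^s=0$ and $\kappa^s=0$. For each $N$ put
$$\delta=N^{-1/(a-b)},\qquad\nu=\delta^b=N\delta^a,\qquad M=\lceil\nu^{b/a-1}\rceil.$$
Then $\nu^{b/a}\le M\nu\le2\nu^{b/a}$. Fix $N_*\ge4$ such that $5\nu^{b/a}\le1$ for all $N\ge N_*$. For each such $N$ choose points
$$y_1,\dots,y_{N-1}\in[\delta,2\delta],\qquad x_0,\dots,x_{M-1}\in[\nu^{1/a},2\nu^{1/a}],\qquad x_M\in[(M\nu)^{1/a},2(M\nu)^{1/a}].$$
Choose all points distinct, also across different $N$. Let $\mathbb U$ consist of these points and $0$. This set is countable and compact.

For each $N\ge N_*$, call the following steps $x\to u$ *special*, and give them these costs $g(x,u)$:

- $x_i\to x_{i+1}$, with indices modulo $M+1$, costs $\nu$;
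- $x_i\to y_1$ costs $0$;
- $y_i\to y_{i+1}$ costs $0$ for $i\le N-3$, and $-2\nu$ for $i=N-2$.

For all other pairs put
$$g(x,u)=2|x|^a+2|x|^b+\mathbf 1_{u\ne0}.$$
This default formula is lower semicontinuous, and the special costs lie below it. The special pairs accumulate only at $(0,0)$, where their costs tend to $0$. Hence $g$ is lower semicontinuous and bounded below, and $\rho=0$. By compactness, each $v_n$ is lower semicontinuous and its minimum is attained. Since $\mathbb U$ is countable, Borel minimizers exist.

**The assumptions hold.** Define
$$\lambda(x_i)=4\nu+i\nu/2,\qquad\lambda(y_i)=2\nu+(N-1-i)\delta^a\quad(i\le N-2),$$
and $\lambda=0$ elsewhere. Then $\lambda(y_i)\le3\nu$, and $0\le\lambda(x)\le\min\{1,5|x|^b\}$ for all $x$.

The rotated cost $g(x,u)+\lambda(x)-\lambda(u)$ is at least

- $\delta^a$ on special steps from $y_i$;
- $\nu/2$ on special steps from $x_i$ with $i<M$;
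- $M\nu/2$ on special steps from $x_M$;
- $2|x|^a$ on all other steps.

In every case it is at least $2^{-a-1}|x|^a$. Thus (D) and (N) hold with $\lambda_j(X)=\mathbb E\lambda(X)$.

Telescoping shows that every path from $x$ costs at least $-\lambda(x)$. Jumping to $0$ and staying there gives an upper bound, so
$$-5|x|^b\le v_n(x)\le2|x|^a+2|x|^b.$$
The same bounds hold on the infinite horizon. The same path bounds the nonnegative rotated value functions by $2|x|^a+7|x|^b$. Since $\mathbb E|X|^b\le\|X\|_{L^a}^b$, all assumptions of [1] hold, with moduli $7(r^a+r^b)$. In particular, (C) holds with $\omega(r)=O(r^b)$ and $\sigma_n=0$.

**The closed loop.** Fix $N\ge N_*$ and start at one of its points $x_i$. The $N$-step path
$$x_i\to x_{i+1}\to y_1\to\dots\to y_{N-1}$$
costs $-\nu$. We show that every $N$-step path with a different first step has nonnegative cost.

A non-special step $x\to u$, together with everything after it, costs at least $g(x,u)-\lambda(u)\ge2|x|^b$. This settles paths whose first step is not special.

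A path beginning with $x_i\to y_1$ has $N-1$ steps left, but only $N-2$ consecutive special steps are available. Let its first non-special step start at $y_l$. If $l<N-1$, the cost before that step is $0$. If $l=N-1$, the cost before it is $-2\nu$, and the rest costs at least $2y_{N-1}^b\ge2\nu$. In both cases the total is nonnegative.

Hence $\mu_N(x_i)=x_{i+1}$. The closed loop from $x_0$ pays $\nu=N^{-b/(a-b)}$ at every step. It visits $x_M\ge\nu^{b/a^2}$ infinitely often. Finally, $x_0\le2\nu^{1/a}\to0$ as $N\to\infty$. $\square$

## 6. Proof of Theorem 4

Inequalities (5) and (7), and the bound $L_n\ge-\Lambda$, used only (D) and (N). Define
$$\sigma_n=-\inf\{L_i(X):i\ge n,\ j\ge0,\ X\in\mathcal R_j\}.$$
This sequence is nonincreasing and lies in $[0,\Lambda]$.

Let $i\ge n$ and $d(X)\le r_0/2$. Apply (S) at the midpoint $X$ with $H=X-X_j^s$. Since $L_i(X_j^s)=0$,
$$L_i(X)\ge\tfrac12L_i(2X-X_j^s)-\tfrac A2d(X)^2\ge-\tfrac12\sigma_n-\tfrac A2d(X)^2.\tag{14}$$

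Choose an integer $T\ge\max\{2A/c,\ \Lambda/\alpha(r_0/2)\}$. Suppose $i\ge n+T$ and $L_i(X)<0$. Along the $i$-optimal trajectory from $X$, inequality (7) gives
$$\sum_{k<T}\alpha(d(Y_k))\le y_0-y_T\le\sigma_n.$$
So some $k<T$ satisfies $d(Y_k)\le r_0/2$ and $d(Y_k)^2\le\sigma_n/(cT)$. By (14),
$$L_i(X)\ge y_k\ge-\frac{\sigma_n}2-\frac{A\sigma_n}{2cT}\ge-\frac34\sigma_n.$$
Thus $\sigma_{n+T}\le\frac34\sigma_n$, and $\sigma_n\le\Lambda(3/4)^{\lfloor n/T\rfloor}$.

Now let $d(X)\le r_0$ and apply (S) at the midpoint $X_j^s$. This gives
$$-\sigma_n\le L_n(X)\le Ad(X)^2-L_n(2X_j^s-X)\le Ad(X)^2+\sigma_n,$$
which is (C). Theorem 2 and the case $a=b=2$ of Theorem 1 give (4). $\square$

## 7. Proof of Theorem 5

Use $z=x-u$ as the control. Then $x^+=z^2+w$ and $g=x^2+\gamma(x-z)^2$.

**A stationary process.** Let $\mathcal S$ be the set of functions $P$ on $[0,\infty)$ with $P(0)=0$ and all difference quotients in $[2,2+2\gamma]$. It is convex, and compact for locally uniform convergence.

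For $P\in\mathcal S$ put $q_P(z)=\mathbb EP(z^2+W_0)$. On $[0,\infty)$ this function is continuous, nondecreasing and at least $2z^2$. Hence $z\mapsto z+zq_P(z)/\gamma$ has difference quotients at least $1$. Its inverse $z_P$ vanishes at $0$ and has difference quotients in $[0,1]$. It follows that
$$(\Phi P)(x)=2x+2\gamma(x-z_P(x))$$
maps $\mathcal S$ into itself. The map $\Phi$ is continuous, because the noise is bounded and
$$|z_P(x)-z_{\tilde P}(x)|\le\frac x\gamma\sup_{[0,x]}|q_P-q_{\tilde P}|.$$
The Schauder–Tychonoff theorem gives a fixed point $P$. With $z=z_P$ and $q=q_P$,
$$P(x)=2x+2\gamma(x-z(x)),\qquad\gamma(x-z(x))=z(x)\,q(z(x)).\tag{15}$$

The second identity implies $2z(x)^3\le\gamma x$. So the Feller chain $x^+=z(x)^2+w$ leaves $[0,B]$ invariant for large $B$. By the Krylov–Bogolyubov theorem, it has an invariant law $\pi$ on $[0,B]$. Let $X^s$ be the corresponding stationary process, and put
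$$Z_j^s=z(X_j^s),\qquad P_j=P(X_j^s),\qquad q_j=q(Z_j^s)=\mathbb E[P_{j+1}\mid\mathcal F_j].$$
These variables are nonnegative and uniformly bounded.

**Dissipativity.** We truncate the linear storage function familiar from convex problems [6, 11]. For $R>0$ let $\chi(s)=s/(1+|s|/R)$. This function is bounded and increasing, has a Lipschitz derivative, and satisfies $|\chi(s)-s|\le s^2/R$. Define the bounded storage function
$$\lambda_j(X)=-\mathbb E\big[P_j\,\chi(X-X_j^s)\big].$$

If the stage cost is infinite, (D) is trivial. Otherwise $e=X-X_j^s$ and $\zeta=X-U-Z_j^s$ lie in $L^2$. Expanding $g$ and using (15) gives
$$\ell(X,U)-\rho=\mathbb E\big[P_je-2q_jZ_j^s\zeta+e^2+\gamma(e-\zeta)^2\big].$$
The difference $X^+-X^s_{j+1}=2Z_j^s\zeta+\zeta^2$ is $\mathcal F_j$-measurable. Therefore
$$-\lambda_{j+1}(X^+)=\mathbb E[q_j\chi(2Z_j^s\zeta+\zeta^2)]\ge\mathbb E[q_j\chi(2Z_j^s\zeta)].$$
Combining these relations gives, with $C$ independent of $R$,
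$$\ell(X,U)-\rho+\lambda_j(X)-\lambda_{j+1}(X^+)\ge\mathbb E\Big[e^2+\gamma(e-\zeta)^2-\frac CR(e^2+\zeta^2)\Big].$$
The quadratic form $e^2/2+\gamma(e-\zeta)^2$ is positive definite. For large $R$, the right side is thus at least $\frac12\mathbb Ee^2$. This proves (D) with $\alpha(r)=r^2/2$. Condition (N) holds because $\lambda_j(X_j^s)=0$.

**Semiconcavity.** By induction, each $v_n$ is finite, nonnegative and continuous. Indeed, the choice $z=0$ gives $v_n(x)\le(1+\gamma)x^2+\mathbb Ev_{n-1}(W_0)$. Moreover, $v_n(x)-(1+\gamma)x^2$ is an infimum of affine functions of $x$, so it is concave.

The objective defining $v_n$ is continuous and coercive in $u$, so Borel minimizers exist. The value $V_n$ is finite on $L^2$, and its second differences are at most $2(1+\gamma)\|H\|_{L^2}^2$. The second differences of $\lambda_j$ are at most $P(B)\operatorname{Lip}(\chi')\|H\|_{L^2}^2$. Thus (S) holds, and Theorem 4 gives (4). $\square$
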